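\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Odd order isometry groups of $4$-manifolds]
{Odd order isometry groups of positively curved $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of isometries of large odd order of a compact oriented
$4$-manifold $M$ with positive sectional curvature. We give a short proof of
Fang's theorem that $G$ is abelian of rank at most $2$ or is a non-abelian
subgroup of $PU(3)$, with $M$ homeomorphic to $S^4$ or $\CP^2$ if $G$ is abelian
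of rank $2$, and to $\CP^2$ if $G$ is non-abelian. The metacyclic presentation
asserted in the original statement fails for some groups acting on $\CP^2$, and we
determine exactly when it holds. The main step is the bound $\chi(M)\le 4$, which
comes from two triangle comparison arguments. No classification of group actions
on $4$-manifolds and no index theory is used.
\end{abstract}
\maketitle

\section{Introduction}

Very few compact $4$-manifolds are known to carry positive sectional curvature.
For a long time the only orientable examples were $S^4$ and $\CP^2$, to which
Brendle and Hung \cite{BH} have recently added $S^2\times S^2$. More is known in
the presence of symmetry. Hsiang and Kleiner \cite{HK} showed that an orientable
example with an isometric circle action is homeomorphic to $S^4$ or $\CP^2$. Yang
\cite{Ya}, Hicks \cite{Hi} and Fang--Rong \cite{FR} studied actions of $\Z_p$ and
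$\Z_p\oplus\Z_p$ for large primes $p$, and Fang \cite{Fa} considered arbitrary
finite groups of large order. His main theorem concerns the following question.

\smallskip
{\it Which groups of large odd order act by isometries on a positively curved
$4$-manifold, and what do they say about the manifold?}
\smallskip

We give a simpler proof of that theorem, correcting one clause of its statement.
Throughout, $M$ is a compact connected oriented $4$-manifold without boundary and
with positive sectional curvature, and $G$ is a finite group of isometries of $M$
of odd order. Let $\sigma\in PU(3)$ be the cyclic permutation of the coordinates.

\begin{thm}\label{t1}
There is a universal constant $C$ such that, if $|G|\ge C$, then one of the
following holds.

(1.1.1) $G$ is abelian of rank at most $2$.

(1.1.2) $G$ is non-abelian and isomorphic to a subgroup
$D\rtimes\langle\sigma\rangle$ of $PU(3)$, where $D$ consists of diagonal
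matrices.

In the second case $G$ has a presentation
\begin{equation}\label{pres}
\begin{gathered}
\langle A,B\mid A^m=B^n=1,\ BAB^{-1}=A^r\rangle,\\
(n(r-1),m)=1,\qquad r\not\equiv r^3\equiv 1 \pmod m,
\end{gathered}
\end{equation}
if and only if it has no subgroup $\Z_p\oplus\Z_p$ with $p$ prime. One can then
take $n=3$.
\end{thm}

In \cite[Theorem 1.1]{Fa} the presentation \eqref{pres} is asserted for every
non-abelian $G$. That assertion is false. For odd $k\ge3$, let
$D\cong\Z_k\oplus\Z_k$ be the $k$-torsion subgroup of the diagonal torus of
$PU(3)$. The non-abelian group $D\rtimes\langle\sigma\rangle$ has order $3k^2$ and
preserves the Fubini--Study metric of $\CP^2$. It has a non-cyclic Sylow subgroup,
whereas all Sylow subgroups of \eqref{pres} are cyclic, because $(m,n)=1$. Since
every group in (1.1.2) acts on $\CP^2$, no such group of large odd order can be
removed from the list.

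The topological half of the main theorem, \cite[Theorem 1.2]{Fa}, needs no change.

\begin{thm}\label{t2}
Suppose that $|G|\ge C$.

(1.2.1) If $G$ is abelian of rank $2$, then $M$ is homeomorphic to $S^4$ or
$\CP^2$.

(1.2.2) If $G$ is non-abelian, then $M$ is homeomorphic to $\CP^2$.
\end{thm}

We deduce both theorems from the next one. The constant $C$ is given explicitly in
\eqref{const}.

\begin{thm}\label{t3}
If $|G|\ge C$, then $\chi(M)\le4$.
\end{thm}

The proof in \cite{Fa} starts from $\chi(M)\le7$, obtained from Yang's estimate
for the extents of lens spaces. It then goes through the possible values of
$b_2(M)$, using theorems of McCooey, Wilczy\'nski, Hambleton--Lee--Madsen and
Kulkarni on group actions, as well as the $G$-signature formula. We need none of
these results. Once $\chi(M)\le4$, the whole group acts trivially on homology, and
Frankel's theorem and a count of fixed points produce an orbit with one or three
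points. The structure of $G$ can be read off from that orbit.

The method of adding up angles at fixed points is due to Hsiang and Kleiner
\cite{HK}, and its use for finite groups to Yang \cite{Ya}. For circle actions in
non-negative curvature, the bound $\chi(M)\le4$ is due to Kleiner \cite{Kl} and
Searle--Yang \cite{SY}; Hicks \cite{Hi} obtained $\chi(M)\le5$ for
$\Z_p\oplus\Z_p$ with $p$ large. What we add are two arguments that tolerate a
definite error in the angles, and therefore apply to finite groups:
Proposition \ref{five} for isolated fixed points, and Proposition \ref{three} for
a fixed surface. The latter takes the place of the concavity of the distance to
the fixed surface used for circle actions (cf.\ \cite{GS}). We do not treat the
results of \cite{Fa} on groups of even order.

\section{Preparations}

We use the following classical theorems.

\begin{thm}[Synge \cite{Sy}, Frankel \cite{Fra}]\label{frankel}
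$M$ is simply connected, and any two closed totally geodesic surfaces in $M$
intersect.
\end{thm}

In particular $\chi(M)=2+b_2(M)$.

\begin{thm}[Gromov \cite{Gr}]\label{gromov}
There is a universal integer $C_0$ such that $\chi(M)=\sum b_i(M)\le C_0$.
\end{thm}

\begin{thm}[Toponogov, see {\cite[Theorem 2.2]{CE}}]\label{top}
Let $\xi,\eta\in T_pM$, and assume that the geodesic $\exp(t\xi)$, $0\le t\le1$,
is minimal. Then $d(\exp\xi,\exp\eta)\le|\xi-\eta|$.
\end{thm}

\begin{thm}[Freedman \cite{Fre}]\label{freedman}
A closed simply connected smooth $4$-manifold with Euler characteristic $2$
(resp.\ $3$) is homeomorphic to $S^4$ (resp.\ $\CP^2$).
\end{thm}

We write $M^g$ and $M^K$ for fixed point sets, and $G_x$ for the isotropy group of
$x$. Elements of $G$ preserve the orientation, having odd order, so the Lefschetz
formula reads $\chi(M^g)=2+\tr(g|_{H_2(M)})$. The next lemma collects standard
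facts that will be used constantly.

\begin{lem}\label{basic}
(2.5.1) For a suitable isometric identification $T_xM=\CC^2$, the group $G_x$ acts
faithfully by diagonal unitary matrices. In particular it is abelian of rank at
most $2$.

(2.5.2) For $1\ne g\in G$, the set $M^g$ consists of finitely many points and at
most one totally geodesic $2$-sphere, called the \emph{fixed sphere} of $g$. If
$g$ acts trivially on homology, then $M^g$ consists of $\chi(M)$ points, or of a
sphere and $\chi(M)-2$ points.

(2.5.3) A subgroup of $G$ that preserves a fixed sphere $S$ fixes either all
points of $S$ or exactly two of them.

(2.5.4) If a nontrivial normal subgroup of $G$ fixes a surface pointwise, then $G$
has a fixed point.
\end{lem}

\begin{proof}
Odd order subgroups of $SO(3)$ are cyclic. Hence the image of $G_x$ in
$SO(4)/\{\pm1\}=SO(3)\times SO(3)$ lies in a maximal torus, and so does $G_x$
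itself. This gives (2.5.1), and shows that the components of $M^g$ are points or
totally geodesic surfaces. On the normal planes of such a surface $g$ rotates by
an angle different from $0$ and $\pi$, which orients them. The surface is thus
orientable and positively curved, hence a sphere. Theorem \ref{frankel} and the
Lefschetz formula now give (2.5.2). By uniformization, an odd order group acting
on $S^2$ is conjugate to a cyclic group of rotations, whence (2.5.3). In (2.5.4)
the fixed point set of the normal subgroup is $G$-invariant and contains exactly
one sphere, to which (2.5.3) applies.
\end{proof}

\section{Angle estimates}

Put
$$N=2000,\qquad \eps=\pi/N=0.09^\circ .$$
Let $K$ be a subgroup of $G$ and $x\in M^K$. For unit vectors $u,v\in T_xM$ set
$$\rho(u,v)=\min_{c\in K}\angle(u,cv).$$
We call $x$ \emph{thin} if some element of $K$ acts on $T_xM=\CC^2$ as
$\diag(e^{i\varphi},e^{i\psi})$ with $0<|\varphi|\le2\eps$ and $0<|\psi|\le2\eps$.

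\begin{lem}\label{thin}
At a thin point the following hold for unit tangent vectors.

(3.1.1) $\rho(u,v)\le\pi/2+\eps$.

(3.1.2) $\rho(u,v)+\rho(v,w)+\rho(w,u)\le\pi+3\eps$.

(3.1.3) Among any four vectors there are two with $\rho<\pi/3-48\eps$.
\end{lem}

\begin{proof}
Following \cite{HK}, we construct a map $h$ from $S^3\subset\CC^2$ to the unit
sphere $S^2$ such that
\begin{equation}\label{hopf}
\rho(u,v)\le\tfrac12\angle(h(u),h(v))+\eps .
\end{equation}
The ratio $\varphi/\psi$ is rational, say $k/l$ with $k,l$ coprime nonzero
integers. Consider the circle
$$\Gamma=\{\diag(e^{it\varphi},e^{it\psi}):t\in\R\}
=\{\diag(z,w): |z|=|w|=1,\ z^l=w^k\}.$$
Rounding $t$ to the nearest integer shows that every point of an orbit $\Gamma v$
is within angle $\eps$ of $Kv$. So it suffices to find $v^*\in\Gamma v$ with
$\angle(u,v^*)\le\frac12\angle(h(u),h(v))$.

Write $u=(r_1e^{i\alpha_1},r_2e^{i\alpha_2})$ and
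$v=(s_1e^{i\beta_1},s_2e^{i\beta_2})$ with $r_j,s_j\ge0$. Put
$\hat u=(r_1e^{il\alpha_1},r_2e^{ik\alpha_2})$, and let $h(u)$ be the image of
$\hat u$ under the Hopf map. Then
$\frac12\angle(h(u),h(v))=\angle(\hat u,e^{it}\hat v)$ for some $t$. The cosine of
this angle is $r_1s_1\cos\delta_1+r_2s_2\cos\delta_2$, where
$\delta_1,\delta_2\in[-\pi,\pi]$ and
$$\delta_1\equiv l(\beta_1-\alpha_1)+t,\qquad
\delta_2\equiv k(\beta_2-\alpha_2)+t\pmod{2\pi}.$$
The vector $v^*=(s_1e^{i(\alpha_1+\delta_1/l)},s_2e^{i(\alpha_2+\delta_2/k)})$
equals $\diag(z,w)v$ with $z^l=e^{it}=w^k$, so it lies in $\Gamma v$. Moreover
$$\cos\angle(u,v^*)=r_1s_1\cos\frac{\delta_1}{l}+r_2s_2\cos\frac{\delta_2}{k}
\ge r_1s_1\cos\delta_1+r_2s_2\cos\delta_2 .$$
This proves \eqref{hopf}.

Now (3.1.1) and (3.1.2) follow because $S^2$ has diameter $\pi$ and its triangles
have perimeter at most $2\pi$. For unit vectors $h_1,\dots,h_4$, the inequality
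$|\sum h_j|^2\ge0$ shows that two of them make an angle at most
$\arccos(-1/3)<110^\circ$. This gives (3.1.3), since $49\eps<5^\circ$.
\end{proof}

For distinct $x,y,z\in M^K$, let $\theta_x(y,z)$ be the angle at $x$ of the
Euclidean triangle with the same side lengths as $xyz$. Let $u,v\in T_xM$ be the
directions of minimal geodesics to $y$ and $z$. Every $cv$ with $c\in K$ is again
the direction of a minimal geodesic to $z$, so Theorem \ref{top} gives
\begin{equation}\label{comp}
\theta_x(y,z)\le\rho(u,v).
\end{equation}

\begin{prop}\label{five}
$K$ has at most four thin fixed points.
\end{prop}

\begin{proof}
Suppose there are five, labelled $1,\dots,5$, and join each pair by a minimal
geodesic. For distinct $i,j,k,l$ put
$$T_i(jkl)=\theta_i(j,k)+\theta_i(k,l)+\theta_i(l,j).$$
By \eqref{comp} and (3.1.2), $T_i(jkl)\le\pi+3\eps$. The four numbers $T$ formed
from a set of four points add up to $4\pi$, the total angle of four Euclidean
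triangles. Hence also $T_i(jkl)\ge\pi-9\eps$. If $\{i,j,k,l,m\}=\{1,\dots,5\}$,
then
$$2\theta_i(j,k)-2\theta_i(l,m)=T_i(jkl)+T_i(jkm)-T_i(jlm)-T_i(klm),$$
and therefore
\begin{equation}\label{opp}
|\theta_i(j,k)-\theta_i(l,m)|\le12\eps .
\end{equation}

Label the points so that $1,2$ is a closest pair. By \eqref{opp},
$$\theta_3(1,2)+\theta_4(1,2)+\theta_5(1,2)
\ge\theta_3(4,5)+\theta_4(3,5)+\theta_5(3,4)-36\eps=\pi-36\eps .$$
Each term on the left is the smallest angle of its triangle, so it is at most
$\pi/3$. Consequently each is at least $\pi/3-36\eps$, and
$$\theta_1(2,j)\ge\theta_j(1,2)\ge\pi/3-36\eps\qquad(j=3,4,5).$$
Applying \eqref{opp} once more, we find that all six angles $\theta_1(j,k)$ are at
least $\pi/3-48\eps$. By \eqref{comp} this contradicts (3.1.3).
\end{proof}

\begin{prop}\label{three}
If $|K|\ge N$ and $K$ fixes a sphere $S$ pointwise, then $K$ has at most two thin
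fixed points outside $S$.
\end{prop}

\begin{proof}
Let $x,y$ be two such points, and put $a=d(x,S)$, $b=d(y,S)$, $d=d(x,y)$. Let
$\alpha$ be the angle at $x$ between any minimal geodesic to $S$ and any minimal
geodesic to $y$. Define $\beta$ at $y$ in the same way. We claim that
\begin{equation}\label{cos}
\cos\alpha+\cos\beta\le\eps .
\end{equation}

Let $p\in S$ be the end point of the chosen geodesic from $x$ to $S$. Then
$x=\exp_p\eta$ with $\eta$ normal to $S$ and $|\eta|=a$. Write $y=\exp_p\xi$ with
$|\xi|=\ell:=d(p,y)$, and split $\xi=\xi^\top+\xi^\perp$ into its parts tangent
and normal to $S$. Since $\exp_p\xi^\top\in S$, Theorem \ref{top} gives
$b\le|\xi^\perp|\le\ell$. The group $K$ fixes $y$ and acts on the normal plane at
$p$ as the rotation group of order $|K|$. Replacing $\xi$ by a $K$-translate, we
may thus assume $\angle(\xi^\perp,\eta)\le\eps$. By Theorem \ref{top} again,
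$$d^2\le|\xi-\eta|^2\le\ell^2+a^2-2ab\cos\eps .$$
This and $\ell\ge b$ combine to
$$\ell^2\ge d^2-a^2+2ab\kappa,\qquad
\kappa:=\max\Bigl\{\cos\eps,\ \frac{a^2+b^2-d^2}{2ab}\Bigr\}.$$
Theorem \ref{top} at $x$ gives $\ell^2\le a^2+d^2-2ad\cos\alpha$. Hence
$d\cos\alpha\le a-b\kappa$, and by symmetry $d\cos\beta\le b-a\kappa$. We have
$\kappa\le1$ because $|a-b|\le d$, and
$$d^2\ge a^2+b^2-2ab\kappa\ge\tfrac12(a+b)^2(1-\kappa),$$
the last difference being $\frac12(1+\kappa)(a-b)^2$. Therefore
$$\cos\alpha+\cos\beta\le\frac{(a+b)(1-\kappa)}{d}\le\sqrt{2(1-\kappa)}
\le\sqrt{2(1-\cos\eps)}\le\eps,$$
which is \eqref{cos}.

By (3.1.1) the geodesics at $y$ can be chosen with $\beta\le\pi/2+\eps$. So every
possible $\alpha$ satisfies $\cos\alpha\le2\eps$, and in particular
$\alpha>80^\circ$.

Suppose now that there are three thin points $x,y,z$ outside $S$, labelled so that
$\theta_x(y,z)\ge60^\circ$. Let $u,v,w$ be directions at $x$ of minimal geodesics
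to $S,y,z$. We have just shown that $\rho(u,v)$ and $\rho(u,w)$ exceed $80^\circ$,
and $\rho(v,w)\ge60^\circ$ by \eqref{comp}. This contradicts (3.1.2).
\end{proof}

\section{The Euler characteristic}

With $C_0$ as in Theorem \ref{gromov}, put
\begin{equation}\label{const}
L=2C_0N^4,\qquad C=C_0\,(L!)^2+1 .
\end{equation}

\begin{lem}\label{large}
If $|G|\ge C$, then some element of $G$ of order greater than $N^4$ acts trivially
on homology.
\end{lem}

\begin{proof}
Suppose that every element of prime power order has order at most $L$. Then the
order of every element divides $L!$, and by (2.5.1) the order of every isotropy
group divides $(L!)^2$. Take a $G$-invariant triangulation of $M$ \cite{Il}. The
stabilizer of a simplex fixes its barycenter, so $(L!)^2$ times the size of any
orbit of simplices is divisible by $|G|$. Hence $|G|$ divides $(L!)^2\chi(M)$,
which is positive and less than $C$. This is a contradiction.

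So some $g\in G$ has prime power order greater than $L$. Its action on $H_2(M)$
has order $q$ equal to $1$ or a prime power. In the latter case the $q$-th
cyclotomic polynomial, whose degree is at least $q/2$, divides the characteristic
polynomial of $g$. Thus $q\le2C_0$, and $g^q$ is the required element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $g$ be given by Lemma \ref{large}. Dividing the diagonal torus into $s^2$
equal squares, we see that a subgroup of order greater than $s^2$ contains an
element
\begin{equation}\label{pigeon}
\diag(e^{i\varphi},e^{i\psi})\ne1\quad\text{with}\quad|\varphi|,|\psi|<2\pi/s .
\end{equation}

Case (i). Some power $g'$ of $g$, of order greater than $N^2$, has a fixed sphere
$S$.

Let $K=\langle g'\rangle$. By (2.5.2), $K$ has $\chi(M)-2$ fixed points outside
$S$, and no nontrivial element of $K$ fixes a surface through any of them. At each
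of these points, the element \eqref{pigeon} with $s=N$ therefore has
$\varphi,\psi\ne0$, and the point is thin. Proposition \ref{three} gives
$\chi(M)-2\le2$.

Case (ii). No power of $g$ of order greater than $N^2$ has a fixed sphere.

Let $K=\langle g\rangle$. By (2.5.2), $K$ has $\chi(M)$ fixed points. At each of
them take the element \eqref{pigeon} with $s=N^2$. Its order is greater than
$N^2$, so it has no fixed sphere, and $\varphi,\psi\ne0$. All the points are thus
thin, and Proposition \ref{five} gives $\chi(M)\le4$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

In this section $|G|\ge C$, so that $\chi:=\chi(M)\in\{2,3,4\}$. We shall
repeatedly use that a group of odd order acts trivially on a set with at most two
points.

\begin{lem}\label{trivial}
$G$ acts trivially on homology.
\end{lem}

\begin{proof}
If $g\in G$ acts nontrivially, then $b_2(M)=2$ and $1+g+g^2=0$ on $H_2(M)$. Take a
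class $e\ne0$ and let $k=e\cdot ge=e\cdot g^2e$. Then $e\cdot e=-2k$. The classes
$e,ge$ are independent, and their Gram determinant is $3k^2$. As the intersection
form is unimodular, $3k^2$ is, up to sign, the square of the index of
$\Z e+\Z ge$. This is impossible.
\end{proof}

Thus the second part of (2.5.2) applies to every $g\ne1$. The argument for the
next lemma is that of \cite[Proposition 2.3]{FR}.

\begin{lem}\label{ranktwo}
If a subgroup $E\cong\Z_p\oplus\Z_p$ of $G$, with $p$ prime, has a fixed point,
then $\chi\le3$.
\end{lem}

\begin{proof}
At a fixed point, $E$ acts as the group of all diagonal matrices whose entries are
$p$-th roots of unity. So $M^E$ is finite, and each of its points lies on exactly
two fixed spheres of elements of $E$. Every such sphere is $E$-invariant, and
contains exactly two points of $M^E$ by (2.5.3). If $g\in E$ has a fixed sphere,
then $E$ also fixes the $\chi-2\le2$ isolated points of $M^g$. Hence $|M^E|=\chi$.

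The spheres are thus the edges of a graph with $\chi$ vertices, all of valence
two. It has $\chi$ edges, and each edge shares a vertex with at most two others.
Two different spheres are fixed by different subgroups of order $p$, so they can
meet only in $M^E$. By Theorem \ref{frankel} they do meet. Therefore $\chi\le3$.
\end{proof}

\begin{lem}\label{orbit}
If $G$ has no fixed point, then $\chi=3$ and $G$ has an orbit with three points.
\end{lem}

\begin{proof}
Case (i). Some $g\ne1$ has a fixed sphere $S$.

Any two conjugates of $g$ have a common fixed point by Theorem \ref{frankel}, so
they commute by (2.5.1); compare \cite[\S5, Case (4)]{Fa}. They therefore generate
an abelian normal subgroup $Q$. This subgroup preserves $S$ and fixes the $\chi-2$
isolated points of $M^g$. By (2.5.3) and (2.5.4) it fixes exactly two points of
$S$. So $M^Q$ is a $G$-invariant set of $\chi\le4$ points, and all its orbits have
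odd size greater than one. The lemma follows in this case.

Case (ii). Every $g\ne1$ has exactly $\chi$ fixed points.

We count as in the classical determination of the finite rotation groups (cf.\
\cite{Ku}). Let $n_1\le\dots\le n_k$ be the orders of the isotropy groups of the
non-free orbits; they are odd, and $3\le n_i<|G|$. Counting the pairs $(g,x)$ with
$g\ne1$ and $gx=x$ gives
\begin{equation}\label{count}
\sum_{i=1}^k\Bigl(1-\frac1{n_i}\Bigr)=\chi\Bigl(1-\frac1{|G|}\Bigr).
\end{equation}

Suppose that $\chi$ is $2$ or $4$. A nontrivial isotropy group $H=G_x$ acts freely
on the unit sphere of $T_xM$, so it is cyclic by (2.5.1), and $|M^H|=\chi$. If
$y\in M^H$, then $M^{G_y}\subset M^H$ and both sets have $\chi$ points. So $G_y$
fixes $x$, and $G_y=H$. It follows that an element of $G$ taking one point of
$M^H$ to another lies in the normalizer $N_G(H)$, and that $N_G(H)/H$ acts freely
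on $M^H$. The order of $N_G(H)/H$ is then an odd divisor of $\chi$, so it is $1$.
Hence exactly $\chi$ orbits have isotropy group conjugate to $H$. Dividing
\eqref{count} by $\chi$ we get $\sum(1-1/|H|)=1-1/|G|$, summed over the conjugacy
classes of nontrivial isotropy groups. Each term is at least $2/3$, so there is
only one term, and $H=G$. This is a contradiction.

Thus $\chi=3$. Each term on the left of \eqref{count} is at least $2/3$ and less
than $1-1/|G|$. Therefore $k=4$ and $\sum1/n_i=1+3/|G|$. The only quadruples of
odd numbers $n_i\ge3$ with $\sum1/n_i>1$ are $(3,3,5,5)$, $(3,3,5,7)$ and
$(3,3,3,n_4)$. The first two give $|G|=45$ and $|G|=315$, which are less than $C$.
The last gives $n_4=|G|/3$, an orbit with three points.
\end{proof}

\begin{lem}\label{embed}
If $G$ has no fixed point, then $G$ is as in (1.1.2), and
$a\cdot\sigma a\sigma^{-1}\cdot\sigma^2a\sigma^{-2}=1$ for all $a\in D$.
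\end{lem}

\begin{proof}
By Lemma \ref{orbit}, $\chi=3$ and there is an orbit $\{x_0,x_1,x_2\}$. Having odd
order, $G$ permutes it cyclically. So $D=G_{x_0}$ is an abelian normal subgroup of
index $3$ which fixes all three points.

Let $t\in G\setminus D$. Then $t^3\in D$ commutes with $D$ and with $t$, so it is
central. If $t^3\ne1$, it has no fixed sphere by (2.5.4), and its fixed point set
is exactly $\{x_0,x_1,x_2\}$. This set contains $M^t$, which is not empty by
(2.5.2). But $t$ moves each $x_i$. We conclude that every element outside $D$ has
order $3$. Fix one such element $t$ and put $\tau(a)=tat^{-1}$. Then
$G=D\rtimes\langle t\rangle$, and $(at)^3=1$ gives
$$a\,\tau(a)\,\tau^2(a)=1\qquad(a\in D).$$

Let $\lambda(a)$ be the first diagonal entry of $a\in D$ acting on
$T_{x_0}M=\CC^2$. The formula
$$f(a)=\bigl(\lambda(a),\lambda(\tau a),\lambda(\tau^2a)\bigr)$$
defines a homomorphism from $D$ to the torus
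$T=\{z\in(S^1)^3:z_0z_1z_2=1\}$, and it carries $\tau$ to the cyclic shift of
coordinates. Its kernel is normal in $G$ and fixes a plane in $T_{x_0}M$, hence a
surface in $M$. By (2.5.4), $f$ is injective. The map
$$\diag(w_0,w_1,w_2)\mapsto(w_1/w_2,\ w_2/w_0,\ w_0/w_1)$$
identifies the diagonal torus of $PU(3)$ with $T$ and commutes with the cyclic
shift. So $f$ and $t\mapsto\sigma$ embed $G$ in $PU(3)$ in the required form. If
$G$ were abelian, every $f(a)$ would be $(z,z,z)$ with $z^3=1$, and $|G|$ would be
at most $9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $G$ has a fixed point, then (1.1.1) holds by (2.5.1). Otherwise (1.1.2) holds
by Lemma \ref{embed}.

In the second case, assume that $G$ has no subgroup $\Z_p\oplus\Z_p$. Then $D$ is
cyclic, generated by an element $A$ of order $m$, say. Also $3\nmid m$, since
$\sigma$ would centralize a subgroup of order $3$ of $D$, and together they would
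generate $\Z_3\oplus\Z_3$. Put $B=\sigma$ and $BAB^{-1}=A^r$. Then
$r\not\equiv1\pmod m$ because $G$ is non-abelian, and $1+r+r^2\equiv0\pmod m$ by
Lemma \ref{embed}. Hence $r^3\equiv1\pmod m$, and a common prime factor of $r-1$
and $m$ would divide $3$. This gives \eqref{pres} with $n=3$. Conversely, a group
with presentation \eqref{pres} has cyclic Sylow subgroups, so it contains no
$\Z_p\oplus\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $G$ is non-abelian, it has no fixed point by (2.5.1), and $\chi=3$ by Lemma
\ref{orbit}. If $G$ is abelian of rank $2$, it has a fixed point by Lemma
\ref{embed} and contains some $\Z_p\oplus\Z_p$, so $\chi\le3$ by Lemma
\ref{ranktwo}. Theorem \ref{freedman} completes the proof.
\end{proof}

\begin{rem}
A geometric argument such as Proposition \ref{three} is really needed for (1.2.1).
Let $q$ be an odd multiple of $3$, and let $\Z_q\oplus\Z_3$ act diagonally on
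$S^4\subset\CC^2\oplus\R$. Blow up equivariantly a three-point orbit in the sphere
fixed by $\Z_q$. The result is a smooth action on a manifold with $\chi=5$. It has
just two fixed spheres, and they intersect, so Frankel's theorem does not exclude
it. The sphere fixed by $\Z_3$ has self-intersection zero, so the $G$-signature
argument in case (i) of the proof of \cite[Theorem 1.2]{Fa} does not exclude it
either. For large $q$, Proposition \ref{three} shows that it preserves no metric
of positive curvature.
\end{rem}

\begin{thebibliography}{Fra}

\bibitem[BH]{BH} S. Brendle and P. K. Hung, {\it A metric on $S^2\times S^2$ with
positive sectional curvature}, arXiv:2608.19068.

\bibitem[CE]{CE} J. Cheeger and D. Ebin, {\it Comparison theorems in Riemannian
geometry}, North-Holland, 1975.

\bibitem[Fa]{Fa} F. Fang, {\it Finite isometry groups of $4$-manifolds with
positive sectional curvature}, arXiv:math/0504504. All references are to the arXiv
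version.

\bibitem[FR]{FR} F. Fang and X. Rong, {\it Positively curved manifolds with maximal
discrete symmetry rank}, Amer. J. Math. 126 (2004), 227--245; arXiv:math/0308139.

\bibitem[Fra]{Fra} T. Frankel, {\it Manifolds with positive curvature}, Pacific J.
Math. 11 (1961), 165--174.

\bibitem[Fre]{Fre} M. Freedman, {\it The topology of four-dimensional manifolds},
J. Differential Geom. 17 (1982), 357--453.

\bibitem[Gr]{Gr} M. Gromov, {\it Curvature, diameter and Betti numbers}, Comment.
Math. Helv. 56 (1981), 179--195.

\bibitem[GS]{GS} K. Grove and C. Searle, {\it Positively curved manifolds with
maximal symmetry-rank}, J. Pure Appl. Algebra 91 (1994), 137--142.

\bibitem[Hi]{Hi} A. Hicks, {\it Group actions and the topology of nonnegatively
curved $4$-manifolds}, Illinois J. Math. 41 (1997), 421--437.

\bibitem[HK]{HK} W.-Y. Hsiang and B. Kleiner, {\it On the topology of positively
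curved $4$-manifolds with symmetry}, J. Differential Geom. 29 (1989), 615--621.

\bibitem[Il]{Il} S. Illman, {\it Smooth equivariant triangulations of
$G$-manifolds for $G$ a finite group}, Math. Ann. 233 (1978), 199--220.

\bibitem[Kl]{Kl} B. Kleiner, {\it Riemannian four-manifolds with nonnegative
curvature and continuous symmetry}, Ph.D. thesis, University of California,
Berkeley, 1990.

\bibitem[Ku]{Ku} R. Kulkarni, {\it Pseudofree actions and Hurwitz's $84(g-1)$
theorem}, Math. Ann. 261 (1982), 209--226.

\bibitem[SY]{SY} C. Searle and D. Yang, {\it On the topology of non-negatively
curved simply connected $4$-manifolds with continuous symmetry}, Duke Math. J. 74
(1994), 547--556.

\bibitem[Sy]{Sy} J. L. Synge, {\it On the connectivity of spaces of positive
curvature}, Quart. J. Math. 7 (1936), 316--320.

\bibitem[Ya]{Ya} D. Yang, {\it On the topology of non-negatively curved simply
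connected $4$-manifolds with discrete symmetry}, Duke Math. J. 74 (1994),
531--545.

\end{thebibliography}

\end{document}
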